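# The Finite Size Lyapunov Exponent and the predictability limit of two time scale chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of finite errors in deterministic systems with fast and slow variables is studied analytically. For fully coupled systems whose fast part is an expanding circle map, it is proved that the Finite Size Lyapunov Exponent of the slow variables has three regimes. If $\epsilon$ is the ratio of the time scales, a fast plateau ends at errors of order $\epsilon$, a diffusive law with explicit constant holds up to $\sqrt\epsilon$, and a plateau at the Lyapunov exponent of the averaged flow follows. The limit law of the fluctuations of the predictability time is obtained, and an asymptotically optimal forecast is identified. This forecast discards the fast variables and is strictly better than a run of the exact model. The slow dynamics need not be uniformly hyperbolic. The slow plateau is also established for two weakly coupled Lorenz systems.

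## I. Introduction

In a chaotic system with leading Lyapunov exponent $\lambda_{max}$, the time needed by an initial error $\delta$ to reach a tolerance $\Delta$ is usually estimated as

$$T_p\sim\lambda_{max}^{-1}\ln(\Delta/\delta).\tag{1}$$

This can be far too pessimistic when several time scales coexist (Lorenz, 1996). Boffetta, Giuliani, Paladin and Vulpiani (1998) examined the question with the Finite Size Lyapunov Exponent (FSLE) of Aurell et al. (1997), which is the growth rate of errors of a given size. In simulations of two models they found a plateau at the fast exponent for small errors and a second one, near the slow exponent, for larger errors. They concluded that large scale predictability can be estimated without resolving the small scales.

This picture has since been extended to imperfect models (Boffetta et al., 2000), to systems with regimes (Mitchell and Gottwald, 2012), to the tangent space of the two-level Lorenz model (Carlu et al., 2019) and to turbulence (Valadão et al., 2026). In globally coupled maps, a macroscopic plateau is observed above the size of the central limit fluctuations (Shibata and Kaneko, 1998; Cencini et al., 1999). These studies rest on simulations and scaling arguments.

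On the rigorous side, Hasselmann's (1976) idea that fast chaos acts as a weak noise has been justified for fully coupled systems on bounded intervals of slow time (Dolgopyat, 2005; De Simoi and Liverani, 2015). Finer results and longer times are available for one slow variable, whose averaged motion cannot be chaotic (De Simoi and Liverani, 2018; De Simoi et al., 2017). Logarithmic exit times and their fluctuations are known for random perturbations of an unstable equilibrium (Kifer, 1981; Day, 1995; Bakhtin, 2008; Bakhtin and Gaál, 2019). The predictability problem involves two initially correlated trajectories, a chaotic slow orbit and diverging times, and we know of no earlier theorem which covers it.

Here we solve it for a class of fully coupled deterministic systems with time scale ratio $\epsilon\to0$. In the sense specified in Theorem 2, the FSLE with threshold ratio $r$ is

$$\lambda(\Delta)\simeq\begin{cases}\chi/\epsilon,&\delta\ll\Delta\ll\epsilon,\\[4pt]\dfrac{2\ln r}{r^2-1}\,\dfrac{\epsilon\,\mathrm{tr}\,\Sigma}{\Delta^2},&\epsilon\ll\Delta\ll\sqrt\epsilon,\\[8pt]\lambda_s,&\sqrt\epsilon\ll\Delta\ll1.\end{cases}\tag{2}$$

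Here $\chi$ is the fast exponent per iteration, $\Sigma$ is a Green–Kubo matrix and $\lambda_s$ is the leading exponent of the averaged flow. As long as $\epsilon\ln(1/\delta)$ stays bounded, (1) is replaced by

$$T_p\simeq\frac1{\lambda_s}\ln\frac{\Delta}{\max(\delta,\sqrt\epsilon)}.\tag{3}$$

We also obtain the fluctuations around (3) and the best probability of success which any forecast can attain.

Section II defines the FSLE and proves a general theorem on the slow plateau. Section III applies it, first to the two models of Boffetta et al. (1998) and then to fully coupled maps. Section IV contains the conclusions.

## II. The Finite Size Lyapunov Exponent

Let $X_t$ and $X'_t$ be the slow components of a reference and a perturbed trajectory. The predictability time and the FSLE are

$$\tau(\Delta)=\inf\{t:|X'_t-X_t|\ge\Delta\},\qquad\lambda(\Delta)=\frac{\ln r}{E[\tau(r\Delta)-\tau(\Delta)]},\tag{4}$$

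where $r>1$. To describe plateaus we use

$$\lambda(\Delta_1,\Delta_2)=\frac{\ln(\Delta_2/\Delta_1)}{\tau(\Delta_2)-\tau(\Delta_1)}.\tag{5}$$

For $\Delta_2=r^j\Delta_1$, this is the FSLE with the ensemble mean replaced by the mean over $j$ consecutive thresholds in one experiment.

We write $A\ll B$ if $A/B\to0$, however slowly, and $A\asymp B$ if the ratio lies between positive constants. The symbols $O_P(1)$ and $o_P(1)$ denote tight families and families tending to zero in probability. The constant $C$ may change from line to line.

The unperturbed slow dynamics is $\dot x=F(x)$, on $\mathbb R^d$ or on a flat torus. Its flow is $\varphi^t$, and $F$ is $C^2$ with bounded second derivatives. Our only dynamical assumption is the following.

**(S)** The initial point $x$ is drawn from a compactly supported ergodic invariant probability $\mu$ whose leading Lyapunov exponent $\lambda_s$ is positive and simple.

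Put $\Phi(t,u)=D\varphi^{t-u}(\varphi^ux)$. By Oseledets' theorem there are a unit vector $q(x)$ in the leading direction and a complementary hyperplane of slower growth. Let $p(x)$ be orthogonal to this hyperplane, with $p\cdot q=1$, and define

$$S_t(x)=\ln|\Phi(t,0)q|,\qquad q_t=e^{-S_t}\Phi(t,0)q,\qquad p_t=\Phi(t,0)^{-\mathsf T}p.$$

The stretching $S_t$ satisfies $S_{t+u}(x)=S_t(x)+S_u(\varphi^tx)$ and $|S_t|\le C|t|$. Almost surely, $S_t/t\to\lambda_s$ as $t\to\pm\infty$, and

$$e^{-S_t}\Phi(t,0)-q_tp_0^{\mathsf T}\to0\qquad(t\to\infty).\tag{6}$$

Hence $K(x)=\sup_{t\ge0}e^{-S_t}\|\Phi(t,0)\|$ is finite, and for $t\ge u$

$$\|\Phi(t,u)\|\le K(\varphi^ux)e^{S_t-S_u},\qquad|p_u|\le K(\varphi^ux)e^{-S_u}.\tag{7}$$

The definition gives $|\ln K(\varphi^tx)-\ln K(x)|\le C|t|$. Thus $t^{-1}\ln K(\varphi^tx)$ has limits as $t\to\pm\infty$ by Birkhoff's theorem, and these limits vanish by recurrence.

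For $L>0$, let $\theta(L)$ be the first positive time at which $S_t=L$. Without uniform hyperbolicity, one must exclude that the orbit tends to be at an atypical point at this particular time. A counting argument does so.

**Lemma 1.** *For all $b,\eta>0$ there is $\eta'>0$ such that, if $\mu(A)<\eta'$, then for every $L$*

$$\mu\{x:\ |S_n(x)-L|\le b\text{ and }\varphi^nx\in A\text{ for some }n\in\mathbb Z\}<\eta.$$

*Proof.* The number $M(x)=\#\{j\in\mathbb Z:|S_j(x)|\le2b\}$ is almost surely finite. Choose $M_0$ with $\mu(M>M_0)<\eta/2$. By invariance, the part of our set on which $M\le M_0$ has measure at most

$$\int_A\#\{n:\ M(\varphi^{-n}z)\le M_0,\ |S_n(\varphi^{-n}z)-L|\le b\}\,d\mu(z).$$

If $n$ and $n'$ are both counted, then

$$|S_{n-n'}(\varphi^{-n}z)|=|S_n(\varphi^{-n}z)-S_{n'}(\varphi^{-n'}z)|\le2b.$$

The integrand is therefore at most $M_0$, and we may take $\eta'=\eta/(2M_0)$. ∎

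We now include the fast variables. A family of continuous random paths, indexed by $a\to0$, is called an *$a$-perturbation* if

$$X_t=x+aU_t+\int_0^tF(X_u)\,du,\qquad E\big[|U_0|^2+R_k^2\,\big|\,x\big]\le C\quad(k\ge0),\tag{8}$$

where $R_k=\sup_{k\le t\le k+1}|U_t-U_k|$. No independence or Markov property is required. The effective initial error of such a path is

$$\zeta(U)=p_0\cdot U_0+\int_0^\infty p_t\cdot dU_t,\tag{9}$$

where the integral is defined by parts on each unit interval.

**Lemma 2.** *Let $X$ be an $a$-perturbation, $a\ll D\ll1$ and $\theta=\theta(\ln(D/a))$. Write $X_t-\varphi^tx=ae^{S_t}\Xi_t$. Then, whenever $T\to\infty$ in probability,*

$$\sup_{t\le\theta}|\Xi_t|=O_P(1),\qquad\sup_{T\le t\le\theta}|\Xi_t-\zeta(U)q_t|=o_P(1).$$

*Proof.* Consider the linear response $Z_t=\Phi(t,0)U_0+\int_0^t\Phi(t,u)\,dU_u$. The numbers $b_k=K(\varphi^kx)e^{-S_k}$ decay exponentially almost surely. By (7) and an integration by parts against $U_u-U_k$, the interval $[k,k+1]$ contributes at most $Cb_kR_k$ to $e^{-S_t}Z_t$, and likewise to (9). Conditioning on $x$ and using (8), we get

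$$\sum_{k\ge j}b_kR_k\to0\quad\text{in probability as }j\to\infty,\text{ uniformly in }a.\tag{10}$$

Thus $\zeta(U)$ and $B=1+\sup_te^{-S_t}|Z_t|$ are tight. For $t\ge j$,

$$|e^{-S_t}Z_t-\zeta(U)q_t|\le\|e^{-S_t}\Phi(t,0)-q_tp_0^{\mathsf T}\|\,|V_j|+C\sum_{k\ge j}b_kR_k,$$

where $V_j=U_0+\int_0^j\Phi(u,0)^{-1}dU_u$ is tight for fixed $j$. By (6) and (10), both assertions hold with $e^{-S_t}Z_t$ in place of $\Xi_t$.

To control the nonlinear terms, set

$$H(x)=\int_{-\infty}^0K(\varphi^ux)e^{S_u(x)}du,$$

which is almost surely finite. Taylor's formula, variation of constants and (7) give, for $t\le\theta$,

$$|\Xi_t-e^{-S_t}Z_t|\le Ca\int_0^tK(\varphi^ux)e^{S_u}|\Xi_u|^2du\le\kappa\sup_{u\le t}|\Xi_u|^2,$$

where $\kappa=CD\,H(\varphi^{\lceil\theta\rceil}x)$. Lemma 1, applied to the sets on which $H$ is large, shows that $H(\varphi^{\lceil\theta\rceil}x)$ is tight. Hence $\kappa=o_P(1)$. On the event $4\kappa B<1$, continuity gives $|\Xi_t|<2B$ throughout $[0,\theta]$. The nonlinear correction is then at most $4\kappa B^2=o_P(1)$. ∎

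**Theorem 1.** *Assume (S). Let $X,X'$ be $a$-perturbations with the same $x$, let $\zeta_a=\zeta(U')-\zeta(U)$, and let $a\ll\Delta\ll1$. Then*

$$\tau(\Delta)\ge(1-o_P(1))\,\lambda_s^{-1}\ln(\Delta/a).\tag{11}$$

*If moreover $1/\zeta_a=O_P(1)$, then $\lambda_s\tau(\Delta)/\ln(\Delta/a)\to1$ in probability, and*

$$S_{\tau(\Delta)}=\ln(\Delta/a)-\ln|\zeta_a|+o_P(1),\tag{12}$$

$$\lambda(\Delta_1,\Delta_2)=\lambda_s+o_P(1)\qquad\text{for }a\ll\Delta_1\ll\Delta_2\ll1.\tag{13}$$

*Proof.* Apply Lemma 2 to both paths with $D=\sqrt\Delta$, and write $\tau=\tau(\Delta)$. Its first assertion implies $S_{\min(\tau,\theta)}\ge\ln(\Delta/a)-O_P(1)$. Hence $\min(\tau,\theta)\to\infty$, and (11) follows from $S_t/t\to\lambda_s$.

At time $\theta$ the error is $\sqrt\Delta\,(|\zeta_a|+o_P(1))$. If $1/\zeta_a$ is tight, this exceeds $\Delta$ with probability tending to one. Then $\tau\le\theta$, and the second assertion gives $\Delta=ae^{S_\tau}(|\zeta_a|+o_P(1))$. This is (12), and it implies the asymptotics of $\tau$.

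Finally, let $n=\lceil\tau(\Delta_1)\rceil$ and $t=\tau(\Delta_2)-n$. By (12),

$$S_n(x)=\ln(\Delta_1/a)+O_P(1),\qquad S_t(\varphi^nx)=\ln(\Delta_2/\Delta_1)+O_P(1).$$

In particular $t\to\infty$. For each $\eta>0$, the set $A_T=\{\sup_{u\ge T}|S_u/u-\lambda_s|>\eta\}$ has vanishing measure as $T\to\infty$. By Lemma 1, the probability that $\varphi^nx\in A_T$ is also small. Therefore $S_t(\varphi^nx)/t\to\lambda_s$ in probability, which is (13). ∎

At an equilibrium $S_t=\lambda_st$, and (12) takes the form of the exit laws of Day (1995) and Bakhtin (2008). On a chaotic orbit the same law holds once time is measured by the accumulated stretching.

## III. The models

In all the models the slow initial states are $x+\delta\xi$ and $x+\delta\xi'$. Here $\delta\to0$, and $\xi,\xi'$ are uniform in the unit ball, independent of each other and of $x$.

### A. Two weakly forced flows

The first model of Boffetta et al. (1998) is

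$$\begin{aligned}\dot X_1&=\sigma(X_2-X_1),&\dot y_1&=c\sigma(y_2-y_1),\\\dot X_2&=-X_1X_3+r_sX_1-X_2-\epsilon_sy_1y_2,\quad&\dot y_2&=c(-y_1y_3+r_fy_1-y_2)+\epsilon_fy_1X_2,\\\dot X_3&=X_1X_2-bX_3,&\dot y_3&=c(y_1y_2-by_3),\end{aligned}\tag{14}$$

with $\sigma=10$, $b=8/3$ and $r_s=28$. We keep $c,r_f,\epsilon_f$ fixed, for instance at their values $10,45,10$, and let $\epsilon_s\to0$. The fast initial states are arbitrary in a fixed bounded set.

Let $\mu$ be the physical measure of the Lorenz attractor (Tucker, 2002). It is ergodic and has a positive exponent. The flow direction gives a zero exponent and the sum of the three is negative, so (S) holds.

Their second model is that of Lorenz (1996),

$$\begin{aligned}\dot X_k&=-X_{k-1}(X_{k-2}-X_{k+1})-X_k+F_0-\textstyle\sum_{j=1}^Jy_{j,k},\\\dot y_{j,k}&=-cb\,y_{j+1,k}(y_{j+2,k}-y_{j-1,k})-cy_{j,k}+X_k,\end{aligned}\tag{15}$$

with cyclic boundary conditions. Here we let $c\to\infty$, with $|y(0)|\le C/c$. We assume that the slow equation without the $y$ term has a measure satisfying (S).

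**Corollary.** *Put $\kappa=\epsilon_s$ for (14) and $\kappa=1/c$ for (15), and let $a=\max(\delta,\kappa)$. Then (11) holds. If $\delta\gg\kappa$, all the conclusions of Theorem 1 hold, with $\zeta_a=p_0\cdot(\xi'-\xi)+o_P(1)$.*

*Proof.* Consider either trajectory up to the first time $t_1$ at which $|X_t-\varphi^tx|=1$. We claim that the forcing of the slow equation is $O(\kappa)$ on $[0,t_1]$.

In (15) the quadratic term conserves $|y|^2$. Hence $d|y|/dt\le-c|y|+\sqrt J|X|$, and $|y|\le C/c$.

In (14) put $\varrho=r_f+\epsilon_fX_2/c$. While $\epsilon_s|y|^2\le1$, both $\varrho$ and $\dot\varrho$ are bounded independently of $\epsilon_s$. The function $V=y_2^2+(y_3-\varrho)^2$ then satisfies

$$\tfrac12\dot V=-cy_2^2-(y_3-\varrho)(cby_3+\dot\varrho)\le-c_1V+C$$

with $c_1>0$. Thus $V$, and then $y_1$, are bounded independently of $\epsilon_s$. For small $\epsilon_s$ the condition $\epsilon_s|y|^2\le1$ therefore never fails, and the claim follows.

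Switching off the forcing after $t_1$ produces an $a$-perturbation. By Lemma 2, $t_1>\theta$ with probability tending to one, so the switch does not affect Theorem 1. If $\delta\gg\kappa$, the forcing contributes $o_P(1)$ to (9), and $p_0\cdot(\xi'-\xi)\ne0$ almost surely. ∎

### B. Fully coupled maps

We turn to the main case, in which the forcing is not weak and the fast chaos itself creates the slow error:

$$x_{n+1}=x_n+\epsilon f(x_n,y_n),\qquad y_{n+1}=g(x_n,y_n).\tag{16}$$

The variable $x$ lies on a $d$-dimensional flat torus and $y\in\mathbb R/\mathbb Z$. The functions $f,g$ are smooth, with $\partial_yg\ge\gamma_0>1$. We work with lifts to $\mathbb R^d\times\mathbb R$ and write $z_n=(x_n,y_n)$. The path $X_t$ is the linear interpolation of $X_{\epsilon n}=x_n$.

We use the following standard facts about the expanding maps $g_x=g(x,\cdot)$ (Baladi, 2000; Keller and Liverani, 1999; Gouëzel and Liverani, 2006). Each has an invariant probability $\nu_x$ with a positive density $\rho_x$, smooth in $(x,y)$. In the norm of bounded variation, its transfer operator satisfies

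$$\Big\|\mathcal L_x^k\rho-\rho_x\!\int\!\rho\Big\|_{BV}\le C\vartheta^k\|\rho\|_{BV},\qquad\vartheta<1,\tag{17}$$

uniformly in $x$. Define

$$F(x)=\nu_x(f),\qquad h=f-F,\qquad\chi(x)=\nu_x(\ln\partial_yg),$$

$$\Sigma(x)=\lim_{k\to\infty}\frac1k\,\nu_x\Big[\Big(\sum_{j<k}h(x,g_x^jy)\Big)^{\otimes2}\Big].$$

The matrix $\Sigma(x)$ is continuous in $x$, and **we assume it positive definite**.

For an example, take $g=2y+k(x)\sin2\pi y$ and $f=F(x)+\psi(y)-\nu_x(\psi)$, with $\psi=(\cos2\pi y,\sin2\pi y,\cos6\pi y)$. Let $F$ be the Lorenz field, modified outside a trapping region so as to be periodic. For $k=0$ one has $\Sigma=I/2$, so all our assumptions hold for small $k$.

The experiment is as follows. Divide the circle into cells of length $\delta$, with $1/\delta$ an integer, and choose a cell uniformly at random. The *data* are $x$ and this cell. The fast initial states $y_0,y'_0$ are drawn uniformly from the cell, independently of each other and of $\xi,\xi'$. We let $\epsilon\to0$ with

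$$\epsilon\ln(1/\delta)\to s\in[0,\infty),$$

which allows exponentially small initial errors. Define $t_*=t_*(x)$ and, under (S), $v(x)$ by

$$\int_0^{t_*}\chi(\varphi^tx)\,dt=s,\qquad v(x)=\int_{t_*}^\infty p_t\cdot\Sigma(\varphi^tx)\,p_t\,dt.\tag{18}$$

By (7) and the positivity of $\Sigma$, we have $0<v<\infty$ almost surely. Let $\mathcal N$ be a standard normal variable independent of everything else.

**Theorem 2.**

*(a) Fix any $x$. If $\delta\ll\Delta_1\ll\Delta_2\ll\epsilon$, then*

$$\frac1\epsilon\int_{\tau(\Delta_1)}^{\tau(\Delta_2)}\chi(\varphi^tx)\,dt=(1+o_P(1))\ln\frac{\Delta_2}{\Delta_1}.$$

*In particular, $\epsilon\lambda(\Delta_1,\Delta_2)\to\chi(x)$ in probability when $s=0$.*

*(b) Fix any $x$ and $r>1$. If $\max(\delta,\epsilon)\ll\Delta\ll\sqrt\epsilon$, the FSLE (4) satisfies*

$$\lambda(\Delta)=(1+o(1))\,\frac{2\ln r}{r^2-1}\,\frac{\epsilon\,\mathrm{tr}\,\Sigma(\varphi^{t_*}x)}{\Delta^2}.$$

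*(c) Assume (S). Put $a=\max(\delta,\sqrt\epsilon)$, and suppose $\delta/a\to\alpha$ and $\sqrt\epsilon/a\to\beta$. If $a\ll\Delta\ll1$, then in distribution*

$$S_{\tau(\Delta)}-\ln\frac\Delta a\ \Longrightarrow\ -\ln\Big|\alpha\,p_0\cdot(\xi'-\xi)+\beta\sqrt{2v(x)}\,\mathcal N\Big|.\tag{19}$$

*Moreover $\lambda_s\tau(\Delta)/\ln(\Delta/a)\to1$ in probability, and the plateau (13) holds.*

The power $\Delta^{-2}$ in (b) is the usual signature of diffusion (Artale et al., 1997).

One may ask whether a better use of the data can postpone the loss of predictability. A *forecast* is any path $Y$ computed from the data, the exact equations and, if desired, independent random numbers. For $\omega\in\mathbb R$, its probability of success is

$$P_\omega(Y)=P\big(|X_t-Y_t|<\Delta\text{ for all }t\le t_\omega\big),\qquad t_\omega=\theta\big(\ln(\Delta/\sqrt\epsilon)+\omega\big).$$

**Theorem 3.** *Assume (S) and $\delta\ll\sqrt\epsilon\ll\Delta\ll1$. Every family of forecasts satisfies*

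$$\limsup P_\omega(Y)\le P\big(\sqrt{v(x)}\,|\mathcal N|<e^{-\omega}\big).\tag{20}$$

*The bound is attained in the limit, for all $\omega$, by the forecast which follows $X'$ until time $t_*$ and the averaged flow afterwards. For the fully resolved forecast $Y=X'$, the limit is the strictly smaller number obtained by replacing $v$ with $2v$.*

When $s=0$, the optimal forecast uses the averaged equation alone. The factor 2 is the one which Leith (1974) found between the error variances of a single forecast and of an ensemble mean. Here it amounts to a loss of exactly $\frac12\ln2$ in accumulated stretching.

### C. The fluctuations of one trajectory

We use standard pairs and a comparison with the frozen map, following Dolgopyat (2005) and De Simoi and Liverani (2015). Lemma 3 is a version of their fluctuation theorem. We include a proof because we need uniformity in the starting pair and also times much shorter than $1/\epsilon$.

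An *admissible pair* is a graph $x=G(y)$ over an interval $I\subset\mathbb R$, together with a probability density $\rho$ on $I$, such that

$$|G'|\le K_1\epsilon,\qquad|G''|\le K_2\epsilon,\qquad|(\ln\rho)'|\le K_3.$$

Fix $\gamma\in(1,\gamma_0)$. For small $\epsilon$, the map $\hat g(y)=g(G(y),y)$ satisfies $\gamma\le\hat g'\le C$ and $|\hat g''|\le C$. The image pair is given by $\hat G\circ\hat g=G+\epsilon f(G,\cdot)$ and $(\hat\rho\circ\hat g)\hat g'=\rho$. Differentiation shows that its three constants are at most

$$(K_1+C)/\gamma,\qquad(K_2+C+CK_1)/\gamma^2,\qquad(K_3+C)/\gamma.$$

Admissibility is therefore preserved for suitable $K_1,K_2,K_3$.

A pair is *standard* if $1\le|I|\le2$. Start from a standard pair and cut its images into standard pairs after each step. This defines increasing finite partitions $\mathcal F_n$ of the initial curve, with two properties:

- Given $\mathcal F_n$, the point $z_n$ is distributed on a standard pair. The same holds at bounded stopping times.
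- At time $j\le n$, an atom of $\mathcal F_n$ has diameter at most $C\gamma^{j-n}$, and diameter $O(\epsilon)$ in the slow variables.

**Lemma 3.** *Let $z_0$ be distributed on a standard pair.*

*(i) Let $\psi$ be Lipschitz, with $\nu_x(\psi(x,\cdot))=0$ for all $x$. For $m\le M/\epsilon$, uniformly in the pair,*

$$E\max_{n\le m}\Big|\sum_{j<n}\psi(z_j)\Big|^2\le C_{M,\psi}\,m.$$

*(ii) Suppose that $m\to\infty$, $\epsilon m\to\kappa\in[0,\infty)$, and the slow position of the pair tends to $\bar x$. Then, with $W$ a standard Brownian motion, there is weak convergence on bounded time intervals:*

$$m^{-1/2}\sum_{j<mt}h(z_j)\Longrightarrow\int_0^t\Sigma(\varphi^{\kappa u}\bar x)^{1/2}dW_u.$$

*Proof.* Let $x^*$ be a value of $G$ and let $1\le k\le\epsilon^{-1/4}$. Define a frozen orbit by $y_j^*=g_{x^*}^{\,j-k}(y_k)$, $0\le j\le k$. Since $|x_j-x^*|\le C\epsilon k$, backward contraction gives $|y_j-y_j^*|\le C\epsilon k$. The chain rule then gives $dy_0^*/dy_0=1+O(\epsilon k^2)$. As $\rho$ is bounded and Lipschitz on $I$, the law of $y_0^*$ is within $C\epsilon k^2$ of $\rho$ in total variation. Applying (17) to the frozen orbit, we obtain

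$$|E\psi(z_k)|\le C(\vartheta^k+\epsilon k^2),\qquad E\Big(\sum_{j<k}h(z_j)\Big)^{\otimes2}=k\Sigma(x^*)+O(1+\epsilon k^4).\tag{21}$$

In the second estimate we used that replacing $\rho$ by $\rho_{x^*}$ changes the frozen correlation between times $i\le j$ by $O(\vartheta^j)$.

Enlarge $\vartheta$ so that $\vartheta\ge1/\gamma$, and take $k=\lceil\ln\epsilon/\ln\vartheta\rceil$. With $E_i=E[\,\cdot\,|\mathcal F_i]$, define the martingale differences

$$D_i=\sum_{n\ge0,\ |n-i|\le k}(E_i-E_{i-1})\psi(z_n),\qquad i\ge1.$$

Each summand is $O(\vartheta^{|n-i|}+\epsilon k^2)$. This follows from (21) if $n\ge i$ and from the diameter bound if $n<i$. Hence $|D_i|\le C$. For fixed $n$, the summands telescope in $i$ to $\psi(z_n)+O(\vartheta^n+\epsilon k^2)$. The pairs $(n,i)$ which straddle an endpoint of a given interval contribute $O(1+\epsilon k^4)=O(1)$. Therefore

$$\Big|\sum_{N\le n<N'}\psi(z_n)-\sum_{N<i\le N'}D_i\Big|\le C\big(1+(N'-N)\epsilon k^2\big).\tag{22}$$

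Doob's inequality proves (i), since $m\epsilon k^2=o(\sqrt m)$. Taking $\psi=h$ and using Gronwall's inequality, we also get

$$\max_{n\le M/\epsilon}|x_n-\varphi^{\epsilon n}x_0|=o_P(1).\tag{23}$$

For (ii), group the $D_i$ into blocks of length $L=\lfloor m^{1/8}\rfloor$. The block sums are martingale differences of size $O(L)=o(\sqrt m)$. By (21) and (22), the block starting at time $n$ has conditional covariance $L(\Sigma(x_n)+o(1))$. By (23), the sum of these covariances up to time $mt$, divided by $m$, converges in probability to $\int_0^t\Sigma(\varphi^{\kappa u}\bar x)\,du$. The martingale functional central limit theorem (Ethier and Kurtz, 1986, Theorem 7.1.4) and (22) give (ii). ∎

### D. The separation of two trajectories

Write

$$u_n=x'_n-x_n,\qquad w_n=y'_n-y_n,\qquad J_n=\prod_{j<n}\partial_yg(z_j).$$

Let $n_*$ be the first time at which the images of both $\{x_0\}\times\text{cell}$ and $\{x'_0\}\times\text{cell}$ have length at least one in the $y$ direction. It depends only on the data and on $\xi,\xi'$. Moreover $n_*\le N:=\lceil\ln(1/\delta)/\ln\gamma\rceil\le C/\epsilon$.

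**Lemma 4.** *One has $\delta J_{n_*}\asymp1$, and $\epsilon n_*\to t_*$ in probability. There is a random variable $\eta\ge0$ with $P(\eta\le t)\le2t$ such that, for $n\le n_*$,*

$$|u_n|\le C(\delta+\epsilon\delta J_n),\qquad C^{-1}\eta\,\delta J_n-C\delta\le|w_n|\le C\delta J_n.\tag{24}$$

*Proof.* The differences $(u,w)$ between any two orbits satisfy

$$|w_{n+1}|\ge\gamma_0|w_n|-C|u_n|,\qquad|u_{n+1}|\le|u_n|+C\epsilon(|u_n|+|w_n|).$$

Thus the region $|w|>C_1|u|$ is forward invariant for large $C_1$ and small $\epsilon$.

The image of the line $\{x'_0\}\times\mathbb R$ is a graph over $\mathbb R$. We may therefore choose $\tilde y$ so that the orbit $\tilde z_n$ of $(x'_0,\tilde y)$ has the same fast coordinate as $z_n$ at time $N$. The difference $\tilde z_n-z_n$ cannot enter the invariant region before then. Its slow component consequently grows by a factor at most $1+C\epsilon$ per step, and

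$$|\tilde z_n-z_n|\le C\delta\qquad(n\le N).$$

Put $\eta=|y'_0-\tilde y|/\delta$. The point $\tilde y$ is determined by $x_0,x'_0,y_0$, and given these, $y'_0$ is uniform on the cell. Hence $P(\eta\le t)\le2t$.

Let $I$ be an interval of length $O(\delta)$ containing the cell and $\tilde y$. Consider either $\{x_0\}\times I$ or $\{x'_0\}\times I$, and let $\ell_j$ be the $y$-length of its $j$-th image. This image lies within $C(\delta+\ell_j)$ of $z_j$. Its local expansion factor is therefore $\partial_yg(z_j)\exp O(\epsilon+\delta+\ell_j)$.

The errors in the exponent have bounded sum until $\ell_j$ reaches one, because $\ell_j$ grows geometrically and $N(\epsilon+\delta)\le C$. Up to that time the derivative along the segment is $\asymp J_n$. At that time both $\delta J_n$ and the length of the image of the cell are $\asymp1$. All these quantities grow by factors between $\gamma$ and $C$ per step, so $n_*$ comes a bounded number of steps later. Thus $\delta J_{n_*}\asymp1$, and for $n\le n_*$

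$$|y'_n-\tilde y_n|\asymp\eta\delta J_n,\qquad|x'_n-\tilde x_n|\le K_1\epsilon|y'_n-\tilde y_n|.$$

Since $\eta\le C$, this proves (24).

Given $x_0$, the point $y_0$ is uniform on the whole circle, so $z_0$ is distributed on a standard pair. Lemma 3(i) for $\psi=\ln\partial_yg-\chi$, together with (23), gives

$$\epsilon\ln J_n=\int_0^{\epsilon n}\chi(\varphi^tx)\,dt+o_P(1)$$

uniformly for $n\le N$. As $\epsilon\ln J_{n_*}\to s$ and $\chi\ge\ln\gamma_0>0$, we conclude that $\epsilon n_*\to t_*$. ∎

Cut the two images of the cell at time $n_*$ into standard pairs. Let $\mathcal H$ be generated by the data, by $\xi,\xi'$, and by the pieces containing $z_{n_*}$ and $z'_{n_*}$. *Given $\mathcal H$, these two points are independent and distributed on standard pairs.* By (23) and Lemma 4, the slow positions of the pairs tend in probability to $\varphi^{t_*}x$. Lemma 3(ii) holds along every convergent sequence of positions, so it can be applied conditionally on $\mathcal H$.

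*Proof of Theorem 2(a).* Condition on $x_0$ and use the partitions $\mathcal F_n$ of the reference trajectory. Let $\hat J_n$ be the infimum of $J_n$ on the current atom. The diameter bound gives $\hat J_n\asymp J_n$. For $\delta\ll\Delta\ll\epsilon$, define the stopping time

$$n(\Delta)=\min\{n:\epsilon\delta\hat J_n\ge\Delta\}.$$

Then $\epsilon\delta J_{n(\Delta)}\asymp\Delta$ and $n_*-n(\Delta)\to\infty$. We claim that

$$\tau(\Delta)/\epsilon=n(\Delta)+O_P(1).\tag{25}$$

Fix a large integer $j$. For $n\le n(\Delta)-j$, (24) gives $|u_n|\le C\delta+C\gamma^{-j}\Delta<\Delta$. This is the lower bound.

For the upper bound, note that $f(x,\cdot)$ is not constant because $\Sigma(x)\ne0$. By compactness, $\nu_x(|\partial_yf|^2)\ge2c_0^2>0$ for all $x$. Apply Lemma 3(i) to $|\partial_yf|^2-\nu_x(|\partial_yf|^2)$, starting at time $n(\Delta)+j$. With probability at least $1-C/j$, there is $n\in[n(\Delta)+j,n(\Delta)+2j]$ with $|\partial_yf(z_n)|\ge c_0$.

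On the event $\eta\ge1/j$, (24) gives at this time

$$\frac{\gamma^j\Delta}{Cj\epsilon}\le|w_n|=o(1),\qquad|u_n|=o(|w_n|).$$

By Taylor's formula,

$$|u_{n+1}-u_n|=\epsilon|w_n|\big(|\partial_yf(z_n)|+o(1)\big)\ge\frac{\gamma^j\Delta}{Cj}>2\Delta.$$

The threshold has therefore been reached by time $n+1$. The exceptional probability is $O(1/j)$, which proves (25).

Now put $n_i=n(\Delta_i)$ and $\Lambda=\ln(\Delta_2/\Delta_1)\to\infty$. We have $\ln(J_{n_2}/J_{n_1})=\Lambda+O(1)$ and $n_2-n_1\le C\Lambda\le C/\epsilon$. Lemma 3(i), started at $n_1$, gives

$$\sum_{n_1\le n<n_2}\chi(x_n)=\Lambda+O_P(\sqrt\Lambda).$$

Together with (23) and (25), this proves (a). When $s=0$ one has $\epsilon n_2\to0$, which gives the special case. ∎

*Proof of Theorem 2(b).* By Lemma 4, $|u_n|\le C(\delta+\epsilon)=o(\Delta)$ for $n\le n_*$. Afterwards,

$$u_n=u_{n_*}+\epsilon\sum_{n_*\le j<n}[h(z'_j)-h(z_j)]+\epsilon\sum_{n_*\le j<n}[F(x'_j)-F(x_j)].\tag{26}$$

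Take $m=\Delta^2/\epsilon^2$, so that $m\to\infty$ and $\epsilon m\to0$. Over $O(m)$ steps the last term is $o(\max_j|u_j|)$. By conditional independence and Lemma 3(ii), the process $u_{n_*+\lfloor mt\rfloor}/\Delta$ converges to a Brownian motion with covariance $2\Sigma(\varphi^{t_*}x)$.

The exit time $\sigma_R$ of this motion from the ball of radius $R$ is an almost surely continuous functional of the path. By optional stopping, $E\sigma_R=R^2/(2\,\mathrm{tr}\,\Sigma(\varphi^{t_*}x))$. We obtain

$$\frac{\epsilon}{\Delta^2}\,[\tau(r\Delta)-\tau(\Delta)]\Longrightarrow\sigma_r-\sigma_1,$$

and it remains to prove uniform integrability.

We claim that there is $T$ with the following property for small $\epsilon$. For any two independent orbits started on standard pairs, the probability that $|u|<2r\Delta$ during $\lceil Tm\rceil$ steps is at most $1/2$. On this event, the term of (26) containing $h$ has norm at most $(4r+1)\Delta$. From any sequence of pairs we can extract a subsequence with convergent slow positions. Along it, that term divided by $\Delta$ tends to a Gaussian with covariance at least $c_1TI$, where $c_1>0$ depends only on $\Sigma$. For large $T$ every such Gaussian gives mass at most $1/4$ to the ball of radius $4r+1$. This proves the claim.

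On an atom of the product of the two partitions, the past values of $u$ vary by $O(\epsilon)=o(\Delta)$. Survival in the ball of radius $r\Delta$ is therefore contained in an event which is measurable for that partition and implies survival in the ball of radius $2r\Delta$. We may thus iterate the claim, obtaining

$$P\big(\tau(r\Delta)/\epsilon-n_*>k\lceil Tm\rceil\big)\le2^{-k}.$$

Since $\tau(\Delta)\ge\epsilon n_*$, the means converge, and (4) gives (b). ∎

*Proof of Theorem 2(c).* The interpolated path has the form (8), with

$$aU_t=\delta\xi+\epsilon\sum_{n<t/\epsilon}h(z_n)+\text{remainder}.$$

The remainder starts at zero and oscillates by $O(\epsilon)$ on each unit interval. Lemma 3(i), applied at the times $\lfloor k/\epsilon\rfloor$, gives $E[R_k^2\,|\,x]\le C\epsilon/a^2\le C$ for all $k$. Hence $X$ and $X'$ are $a$-perturbations.

Uniformly for $n\le n_*$, we have

$$\epsilon\sum_{j<n}[h(z'_j)-h(z_j)]=o(a).$$

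Indeed, if $\delta\le\epsilon^{3/4}$, this expression equals $u_n-u_0-\epsilon\sum_{j<n}[F(x'_j)-F(x_j)]$, which is $O(\delta+\epsilon)$ by Lemma 4. Otherwise it is $O(\epsilon n_*)=O(\epsilon\ln(1/\epsilon))$.

After time $n_*$ we apply Lemma 3(ii), with $m=1/\epsilon$, to the two conditionally independent orbits. For fixed $x$ this gives

$$U'_t-U_t\Longrightarrow\alpha(\xi'-\xi)+\beta\sqrt2\int_{t_*}^{\max(t,t_*)}\Sigma(\varphi^ux)^{1/2}dW_u,$$

with $W$ independent of $\xi,\xi'$. The truncations of (9) are continuous functionals of the path, and the tails are controlled by (10). Therefore

$$\zeta_a\Longrightarrow\alpha\,p_0\cdot(\xi'-\xi)+\beta\sqrt{2v(x)}\,\mathcal N.$$

Since $\max(\alpha,\beta)=1$, the limit has no atom at zero. Thus $1/\zeta_a$ is tight, and Theorem 1 proves (c). ∎

*Proof of Theorem 3.* Here $a=\sqrt\epsilon$. Lemma 2 with $D=e^\omega\Delta$ gives

$$X_{t_\omega}=\varphi^{t_\omega}x+e^\omega\Delta\,\big(\zeta(U)q_{t_\omega}+o_P(1)\big).\tag{27}$$

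Given $\mathcal H$, the path $X$ on $[0,\epsilon n_*]$ is known within $O(\epsilon)=o(a)$. Hence $\zeta(U)=\zeta^-+\zeta^++o_P(1)$, where $\zeta^-$ is $\mathcal H$-measurable and $\zeta^+=\int_{\epsilon n_*}^\infty p_t\cdot dU_t$. By Lemma 3(ii) and (10), the conditional law of $\zeta^+$ given $\mathcal H$ tends in probability to the centred Gaussian of variance $v(x)$.

To prove (20), fix the random numbers used by the forecast at a value which does at least as well as the average. Then $Y$ is $\mathcal H$-measurable. Projecting (27) on $q_{t_\omega}$, we see that success forces $\zeta^+$ to lie within $e^{-\omega}+o_P(1)$ of an $\mathcal H$-measurable number. Among intervals of a given length, the centred one has the largest Gaussian mass. This proves (20).

The two particular forecasts are $a$-perturbations, with $U^Y_t=U'_t$ for the resolved one and $U^Y_t=U'_{\min(t,t_*)}$ for the switched one. On $[0,t_\omega]$ the stretching $S_t$ is largest at $t_\omega$. Apply Lemma 2 with $T\to\infty$ so slowly that $ae^{CT}\ll\Delta$. It gives

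$$\sup_{t\le t_\omega}|X_t-Y_t|=e^\omega\Delta\,\big(|\zeta(U^Y)-\zeta(U)|+o_P(1)\big).$$

For $Y=X'$, we have shown that $\zeta(U^Y)-\zeta(U)\Rightarrow\sqrt{2v}\,\mathcal N$.

For the switched forecast, $U'$ converges to a continuous process by Lemma 3(ii). Replacing $t_*$ by $\epsilon n_*$ therefore changes $U^Y$ by $o_P(1)$. Before time $\epsilon n_*$ we have $U'-U=o(1)$, and after it only $U$ varies. Thus

$$\zeta(U)-\zeta(U^Y)=\zeta^++o_P(1)\Longrightarrow\sqrt v\,\mathcal N.$$

Both limit laws are continuous, and the two stated probabilities follow. ∎

## IV. Conclusions

For the systems (16), the two plateaus observed by Boffetta et al. (1998) are now proved, together with their ranges and the law which connects them. The slow plateau does not begin when the fast error saturates. For $\delta\ll\epsilon$, the slow error at that moment is at most of order $\epsilon$, and it must first diffuse up to $\sqrt\epsilon$.

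The full system has $\lambda_{max}\asymp1/\epsilon$, so estimate (1) stays bounded in our limit, while the true predictability time (3) diverges. Reducing the initial error from any $\delta\ll\sqrt\epsilon$ which is a power of $\epsilon$ down to $e^{-o(1/\epsilon)}$ leaves the limit law (19) unchanged. Theorem 3 also strengthens the earlier conclusion that the small scales need not be resolved: after time $t_*$, a single forecast which resolves them is strictly worse than one which averages them.

The results have definite limits. The plateaus are proved in probability for the rate (5), with a number of thresholds which may diverge arbitrarily slowly. Convergence of the ensemble mean (4) is proved in the diffusive range only. For the flows (14) and (15) with initial errors no larger than the forcing, we have only the lower bound (11), and for (15) condition (S) is an assumption. By Theorem 1, the matching upper bound for these flows would follow from the tightness of $1/\zeta_a$.
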